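\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\e}{\mathrm{e}}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\Np}{\mathbb{N}_+}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RED}{\overline{R}}
\newcommand{\REG}{\widehat{R}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hL}{\widehat{L}}

\begin{document}
\title{Pattern Coding Meets Concave Majorants:\\ the Minimax Regret of Monotone Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A memoryless source on the positive integers is monotone if its probabilities are non-increasing. Since the work of Elias, such sources are known to admit universal codes, but the size of the redundancy has remained undetermined, both on infinite and on large finite alphabets. We construct an explicit code whose redundancy on $n$ symbols is at most $2\sqrt{nH}+2\ln(nH+2)+3$ nats for every monotone source of entropy $H$. The order $\sqrt{nH}$ cannot be improved, and for individual sequences neither can the constant $2$. For monotone sources on $k$ symbols we give an exact formula for the minimax regret, and evaluate it within $o(1)$ however $n$ and $k$ tend to infinity. The regret is equivalent to $\frac32n^{1/3}\ln^{2/3}(k/n^{1/3})$ when $k\gg n^{1/3}$ and $\ln k\ll n$, and it is sublinear if and only if $\ln k=o(n)$. The minimax expected redundancy has the same order for all $k$. The proofs rest on a bijection that splits a message into a pattern, a dictionary and offsets, along the faces of the concave majorant of its empirical distribution function.
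\end{abstract}

\section{Introduction}

Up to the rounding of codeword lengths, a uniquely decodable code for messages $x=(x_1,\dots,x_n)$ is a probability distribution $Q_n$, under which $x$ costs $-\ln Q_n(x)$ nats \cite{CT}. If the message is drawn from a memoryless source $P^n$, the expected cost exceeds the entropy $nH(P)$ by the Kullback--Leibler divergence $D(P^n,Q_n)$. The price of knowing only that $P$ belongs to a class $\cC$ is measured by the \emph{minimax redundancy} and the \emph{minimax regret},
\[
\RED(\cC^n)=\inf_{Q_n}\sup_{P\in\cC}D(P^n,Q_n),\qquad
\REG(\cC^n)=\inf_{Q_n}\sup_{P\in\cC}\sup_x\ln\frac{P^n(x)}{Q_n(x)}=\ln\sum_x\sup_{P\in\cC}P^n(x).
\]
The last equality is due to Shtarkov \cite{Shtarkov}, and $\RED\le\REG$ always holds.

For the class of all memoryless sources on $k$ symbols, both quantities equal $\frac{k-1}2\ln n+O(1)$ when $k$ is fixed, and the regret is known precisely when $k$ grows with $n$ \cite{SW}. On the alphabet $\Np=\{1,2,\dots\}$, no code has sublinear redundancy for every memoryless source \cite{Kieffer}, so the class must be restricted. A classical restriction is that the symbols are listed by decreasing probability. This is the assumption behind universal codes for the integers, and it is the natural one for ranks.

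\begin{dfn}[\textsc{monotone classes}]
A distribution $P=(p_j)_{j\ge1}$ is \emph{monotone} if $p_1\ge p_2\ge\cdots$. We write $\cM$ for the class of monotone distributions, $\cM_k$ for those supported by $\{1,\dots,k\}$, and $\cM(h)$ for those with entropy at most $h$.
\end{dfn}

Elias \cite{Elias} showed that, over $\cM$, the ratio of expected code length to entropy can be brought close to one. Rissanen \cite{Rissanen} and Ryabko \cite{Ryabko} studied minimax codes for a single symbol from $\cM_k$. Foster, Stine and Wyner \cite{FSW} built a block code of expected length $nH+o(nH)$. Shamir \cite{Shamir} proved that each parameter of $\cM_k$ costs essentially $\frac12\ln(n/k^3)$ nats when $k=o(n^{1/3})$. For larger $k=O(n)$ he placed the redundancy between $\Omega(n^{1/3})$ and $O(n^{1/3+\varepsilon})$. On $\Np$ he obtained $O(n^{1/3+\varepsilon})$ for quickly decaying sources and $o(n)$ for sources of finite entropy. Acharya, Jafarpour, Orlitsky and Suresh \cite{AJOSmono} showed that the per-symbol redundancy of monotone and multimodal sources vanishes if $\ln k=o(n/\ln n)$, and does not if $\ln k=\Omega(n)$.

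These are the best bounds we know of, and they leave two questions open. How far above $nH$ must a universal code for $\cM$ be? What are the regret and the redundancy of $\cM_k$ once $k$ exceeds $n^{1/3}$?

We answer them with a cycle lemma and Poisson sampling. Our code resembles that of Ben-Hamou, Boucheron and Gassiat \cite{BBG}, whose terminology we borrow. Their Pattern Censoring code sends the \emph{pattern} of the message, in the sense of \cite{OSZ}, together with a \emph{dictionary}. First occurrences are censored from the main stream, dictionary entries go through an Elias code, and the leading cost $\ln j$ of an entry $j$ is offset by a saving elsewhere in the code. On the minimax side they use Poisson sampling, after \cite{AJOSpois,YB}, to break a source class into one-dimensional Poisson classes. Their results concern classes with a summable envelope. They do not apply to $\cM$, whose envelope is $1/j$.

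Here the entries of the dictionary are the intervals on which the monotone maximum likelihood estimate is constant. Announcing an interval of length $j$ costs about $\ln j$ nats. In exchange, the first symbol of the message that falls in this interval need not be sent at all, which saves $\ln j$ nats: the decoder recovers it by a cycle lemma. This leads to the following results.
\begin{enumerate}[i)]
\item On $\Np$, an explicit code, the \emph{Majorant Censoring} (\textsc{mc}) code, comes within about $2\sqrt L$ nats of the length $L$ that the best monotone source assigns to the message. The constant $2$ is optimal.
\item On $k$ symbols, the minimax regret has an exact expression for all $n$ and $k$. We deduce sharp asymptotics in every regime, and an extension to multimodal sources.
\item In both settings the minimax expected redundancy has the order of the regret. We do not determine its leading constant in general.
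\end{enumerate}

Section \ref{sec:notation} fixes notation and Section \ref{sec:main} states the results. Section \ref{sec:minimax} introduces the decomposition of messages and the tools used for the minimax bounds. The \textsc{mc} code is defined in Section \ref{sec:code} and analyzed in Section \ref{sec:analysis}. The remaining proofs are in Section \ref{sec:proofs}, and the classical identities we need are listed in the Appendix.

\section{Background and notation}\label{sec:notation}

We write $[n]=\{1,\dots,n\}$, $[z^n]f$ for the coefficient of $z^n$ in $f$, and $h_2$ for the binary entropy. By convention $0^0=1$. The notation $f\asymp g$ means that $f/g$ is eventually bounded above and below by positive constants.

\subsection{Maximum likelihood and concave majorants}

For $x\in\Np^n$, put
\[
\hP(x)=\sup_{P\in\cM}P^n(x),\qquad \hL(x)=-\ln\hP(x).
\]
We call $\hL(x)$ the \emph{ideal length} of $x$. If $X\sim P^n$ with $P\in\cM$, then $\EXP\hL(X)\le nH(P)$. The supremum is attained by Grenander's estimator \cite{Grenander}, which is the slope of the least concave majorant of the empirical distribution function.

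The minimax regret of $\cM$ is infinite, already for $n=1$. We therefore grade messages by their ideal length and set
\[
\REG_n(L)=\inf_{Q_n}\ \max_{x:\,\hL(x)\le L}\ln\frac{\hP(x)}{Q_n(x)}=\ln\sum_{x:\,\hL(x)\le L}\hP(x).
\]

\subsection{Two rate functions}

On the infinite alphabet the relevant function is
\[
\Psi(n,L)=\inf_{r>0}\Big\{\frac Lr+n\ln\Big(1+\frac rn\Big)\Big\}.
\]
It is concave and non-decreasing in $L$, and $\Psi(n,0)=0$. For $L>0$ the minimizer solves $nr^2=L(n+r)$, so it lies in $[\sqrt L,\sqrt L+L/n]$. Hence
\begin{equation}\label{eq:psi}
n\ln\big(1+\sqrt L/n\big)\le\Psi(n,L)\le2\sqrt L,\qquad\text{and}\qquad \Psi(n,L)\sim2\sqrt L\ \text{ if } L=o(n^2).
\end{equation}
The lower bound increases with $n$. It follows that $\ln L=o(\Psi(n,L))$ whenever $n$ and $L$ both tend to infinity.

For finite alphabets we use, for $\beta>0$,
\[
\theta(\beta)=\ln\Big(1+\frac1\beta\Big)-\frac1{1+\beta},\qquad
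\Lambda_k(\beta)=\sum_{i=2}^k\ln\Big(1+\frac\beta i\Big).
\]
Since $\theta'(\beta)=-1/(\beta(1+\beta)^2)$, we have $\theta(\beta)\le1/(2\beta^2)$, with equivalence as $\beta\to\infty$. Comparison with $\int_0^k\ln(1+\beta/t)\,\mathrm dt$ gives, for $k\ge1$,
\begin{equation}\label{eq:lambda}
0\le k\ln(1+\beta/k)+\beta\ln(1+k/\beta)-\Lambda_k(\beta)\le2+2\ln(1+\beta).
\end{equation}
For $k\ge2$, the function $n\theta+\Lambda_k$ is minimal at the unique solution $\beta$ of
\begin{equation}\label{eq:saddle}
(1+\beta)^2\sum_{i=2}^ku_i=n,\qquad\text{where } u_i=\frac{\beta}{i+\beta}.
\end{equation}

\section{Main results}\label{sec:main}

We begin with the infinite alphabet. The first theorem is non-asymptotic, and the code needs no information about the source.

\begin{thm}\label{thm:code}
Let $Q_n$ be the coding distribution of the \textsc{mc} code. For all $n\ge1$ and $x\in\Np^n$,
\[
-\ln Q_n(x)\le\hL(x)+\Psi\big(n,\hL(x)\big)+2\ln\big(\hL(x)+2\big)+3 .
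\]
Consequently, for every monotone source $P$ of finite entropy $H$,
\[
D(P^n,Q_n)\le\Psi(n,nH)+2\ln(nH+2)+3\le2\sqrt{nH}+2\ln(nH+2)+3 .
\]
\end{thm}

For individual sequences no code does better to first order, even one that is given a bound on the ideal length.

\begin{thm}\label{thm:converse}
For all $n$ and $L$, $\REG_n(L)\le\Psi(n,L)$. If $n\to\infty$ and $L/\ln^2n\to\infty$, then
\[
\REG_n(L)\sim\Psi(n,L).
\]
In particular, $\REG_n(nh)\sim2\sqrt{nh}$ for every fixed $h>0$.
\end{thm}

We turn to finite alphabets. Let $S(n,k)=\exp\REG(\cM_k^n)$, and let $S_{\mathrm{all}}(n,d)$ be the same quantity for the class of all memoryless sources on $d$ symbols.

\begin{thm}\label{thm:exact}
\begin{enumerate}[i)]
\item Let $C_k$ be the number of cycles of a uniform random permutation of $[k]$. For all $n,k\ge1$,
\[
S(n,k)=\EXP\,S_{\mathrm{all}}(n,C_k)=\frac{n!}{n^n}\,[t^n]\ \e^{nt}\prod_{i=2}^k\Big(1+\frac{t}{i(1-t)}\Big).
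\]
\item Let $\beta$ and $(u_i)$ be given by \eqref{eq:saddle}, and put $v=3-\frac2{1+\beta}-\sum u_i^2/\sum u_i$. Then $1\le v\le3$, and as $n$ and $k$ tend to infinity in any manner,
\[
\REG(\cM_k^n)=n\theta(\beta)+\Lambda_k(\beta)-\tfrac12\ln v+o(1).
\]
\end{enumerate}
\end{thm}

For example, $S(1,k)=\sum_{j\le k}1/j$, $S(2,2)=7/4$ and $S(2,3)=7/3$. Solving \eqref{eq:saddle} gives five regimes.

\begin{cor}\label{cor:regimes}
Let $n,k\to\infty$, and put $\lambda=\ln(k/n^{1/3})$.
\begin{enumerate}[i)]
\item If $k=o(n^{1/3})$, then $\REG(\cM_k^n)=\frac{k-1}2\ln(\e^3n/k^3)+o(k)$.
\item If $k\sim\kappa n^{1/3}$ with $\kappa>0$, then $\REG(\cM_k^n)\sim\big(\frac3{2b^2}+\kappa\ln(1+\frac b\kappa)\big)n^{1/3}$, where $b^3\ln(1+\kappa/b)=1$.
\item If $\lambda\to\infty$ and $\lambda=o(n)$, then $\REG(\cM_k^n)\sim\frac32\,n^{1/3}\lambda^{2/3}$.
\item If $\ln k\sim\kappa n$ with $\kappa>0$, then $\REG(\cM_k^n)\sim(\theta(b)+\kappa b)\,n$, where $\kappa b(1+b)^2=1$.
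\item If $(\ln k)/n\to\infty$, then $\REG(\cM_k^n)=n\ln\frac{\ln k}n+o(n)$.
\end{enumerate}
\end{cor}

Expected redundancy differs from regret by at most a constant factor.

\begin{thm}\label{thm:redundancy}
There are universal constants $c>0$ and $n_0$ such that, for $n\ge n_0$,
\begin{enumerate}[i)]
\item $c\,\REG(\cM_k^n)\le\RED(\cM_k^n)\le\REG(\cM_k^n)$ for every $k\ge2$;
\item $c\,\Psi(n,nh)\le\RED(\cM(h)^n)\le\Psi(n,nh)$ for every $h\ge\ln^2(\e n)/n$.
\end{enumerate}
\end{thm}

Thus the term $o(nH)$ of \cite{FSW} has exact minimax order $\sqrt{nH}$ for $\ln^2(\e n)/n\le H\le n$. For $k=n$, where \cite{Shamir} gives $\Omega(n^{1/3})$ and $O(n^{1/3+\varepsilon})$, the redundancy has order $n^{1/3}\ln^{2/3}n$ and the regret is equivalent to $(\frac32n\ln^2n)^{1/3}$.

The next statement closes the gap left in \cite{AJOSmono}. Let $\cM_{k,s}$ be the class of distributions on $[k]$ with at most $s$ modes. This means that $[k]$ splits into $2s$ consecutive, possibly empty, intervals on which the probabilities are alternately non-decreasing and non-increasing.

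\begin{cor}\label{cor:modes}
Fix $s\ge1$. In regime iii) of Corollary \ref{cor:regimes},
\[
\REG(\cM_{k,s}^n)\sim\tfrac32\,n^{1/3}(2s\lambda)^{2/3}.
\]
For $\cM_k$ as for $\cM_{k,s}$, the minimax regret is $o(n)$ if and only if $\ln k=o(n)$, and the same holds for the minimax redundancy.
\end{cor}

Finally, the bounds of \cite{Shamir} for individual sources on $\Np$ and for quickly decaying sources can be sharpened as follows.

\begin{cor}\label{cor:tails}
\begin{enumerate}[i)]
\item There is one sequence of codes whose redundancy is $o(\sqrt n)$ for every monotone source of finite entropy.
\item For $\gamma>0$, let $\mathcal T_\gamma$ be the class of monotone distributions with $\sum_{i>j}p_i\le j^{-\gamma}$ for all $j\ge1$. Then $\RED(\mathcal T_\gamma^n)\asymp n^{1/(3+\gamma)}$.
\end{enumerate}
\end{cor}

Several ingredients have a long history. The link between concave majorants, cyclic shifts and cycles of permutations is due to Sparre Andersen \cite{SA} and Spitzer \cite{Spitzer}. Groeneboom and Pyke \cite{GP} applied it to uniform empirical distribution functions, and Abramson and Pitman \cite{AP} treat walks with ties. The law of $C_k$ also gives the level probabilities of isotonic regression \cite{BBBB}, and Theorem \ref{thm:exact} i) resembles the expansion of Gaussian minimax regret in intrinsic volumes \cite{Mourtada}. The use of the tree function for Shtarkov sums follows \cite{SW}. The quantity $(\lambda/n)^{1/3}$ is the minimax rate for estimating a monotone distribution in total variation \cite{Birge,DR}, and the prior in Lemma \ref{lem:dense} is modelled on the constructions used there. What we add is a labelled lattice form of the cyclic decomposition, which is an exact bijection on $\Np^n$, and its use to sum maximum likelihoods and to build a code.

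\section{Minimax regret of monotone source classes}\label{sec:minimax}

\subsection{Pattern, dictionary and offsets}

A \emph{word} is a sequence $(A_1,\dots,A_j)$ of $j\ge1$ disjoint, possibly empty, subsets of $[n]$. Its \emph{length} is $j$, its \emph{content} is $B=A_1\cup\dots\cup A_j$, and its \emph{slope} is the vector $\one_B/j\in\mathbb R^n$. The slope of a concatenation is the average of the slopes, weighted by the lengths. We identify a message $x$ with the word of length $\max_ix_i$ given by $A_t=\{i:x_i=t\}$. Messages are exactly the words with content $[n]$ whose last set is non-empty.

Vectors $y\in\mathbb R^n$ are compared through the lexicographic order on $(\sum_iy_i,y_1,\dots,y_n)$. This total order is compatible with sums and with multiplication by positive numbers. For words with disjoint non-empty contents, it compares the ratios $|B|/j$ and breaks ties in favor of the smaller $\min B$. A word is \emph{prime} if its content is non-empty and every proper prefix has a smaller slope than the whole word.

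\begin{lem}\label{lem:cycle}
\begin{enumerate}[i)]
\item A word with non-empty content has exactly one prime cyclic rotation.
\item A message factors in exactly one way as a concatenation of prime words with decreasing slopes.
\end{enumerate}
\end{lem}

The factors are the faces of the concave majorant, with ties resolved. Their contents form a partition $\Pi$ of $[n]$, which we call the \emph{pattern} of $x$. For $B\in\Pi$, let $m_B=|B|$ and let $j_B$ be the length of the factor with content $B$. The family $(j_B)_{B\in\Pi}$ is the \emph{dictionary}. The \emph{offset} of $i\in B\setminus\{\min B\}$ is
\[
o_i=(x_i-x_{\min B})\bmod j_B\in\{0,\dots,j_B-1\}.
\]
The first occurrence $x_{\min B}$ is censored: nothing is recorded for it.

For instance, the factors of $x=(1,4,1,3,9,1)$ occupy the intervals $\{1\}$, $\{2,3,4\}$ and $\{5,\dots,9\}$. The pattern is $\{1,3,6\},\{2,4\},\{5\}$, the dictionary is $(1,3,5)$, and the only non-trivial offset is $o_4=2$.

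\begin{prop}\label{prop:bijection}
Every choice of a partition $\Pi$ of $[n]$, of positive integers $(j_B)_{B\in\Pi}$ and of offsets $o_i\in\{0,\dots,j_B-1\}$, $i\in B\setminus\{\min B\}$, comes from exactly one message $x\in\Np^n$. Moreover,
\[
\max_ix_i=\sum_{B\in\Pi}j_B,\qquad \hP(x)=\prod_{B\in\Pi}\Big(\frac{m_B}{nj_B}\Big)^{m_B},
\]
and $\hP(x)$ is attained by a source supported by $[\max_ix_i]$.
\end{prop}

There are $\prod_Bj_B^{m_B-1}$ messages with a given pattern and dictionary. Their maximum likelihoods therefore add up to
\begin{equation}\label{eq:weight}
\frac1{n^n}\prod_{B\in\Pi}\frac{m_B^{m_B}}{j_B}.
\end{equation}
Monotonicity, which couples all the symbols, has left no constraint between the blocks.

\subsection{Poisson sampling}

The blocks in \eqref{eq:weight} are linked only by the condition $\sum_Bm_B=n$, which disappears when the sample size is left free. Let $\omega_m=m^m\e^{-m}/m!$ be the largest probability that a Poisson law can give to $m$, and let
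\[
W(z)=\sum_{m\ge0}\omega_m(\e z)^m=\sum_{m\ge0}\frac{m^m}{m!}z^m .
\]
Under Poisson sampling, an unrestricted source on $d$ symbols is a product of $d$ Poisson classes, and $\sum_n\frac{n^n}{n!}S_{\mathrm{all}}(n,d)z^n=W(z)^d$. For monotone sources the power becomes a normalized rising factorial. We set $S(0,k)=1$.

\begin{prop}\label{prop:poisson}
For $k\ge1$,
\begin{equation}\label{eq:gf}
\sum_{n\ge0}\frac{n^n}{n!}S(n,k)z^n=\frac{W(z)(W(z)+1)\cdots(W(z)+k-1)}{k!}.
\end{equation}
Let $\beta>0$ be arbitrary, and let $V=Y+Z_2+\dots+Z_k$ have independent summands, where $Y$ is Poisson with mean $n\beta/(1+\beta)$, and $Z_i$ is geometric on $\Np$ with mean $1+\beta$ with probability $u_i=\beta/(i+\beta)$ and is zero otherwise. Then
\begin{equation}\label{eq:tilt}
S(n,k)=\exp\big(n\theta(\beta)+\Lambda_k(\beta)\big)\,\frac{\PROB(V=n)}{\omega_n}.
\end{equation}
\end{prop}

In particular, for all $n\ge0$, $k\ge1$ and $\beta>0$,
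\begin{equation}\label{eq:chernoff}
\ln S(n,k)\le n\theta(\beta)+\Lambda_k(\beta)+1+\tfrac12\ln(n+1).
\end{equation}

\subsection{Lower bounds on expected redundancy}

Two priors suffice. The first perturbs the heights of a staircase, and the second moves its steps. Let $C_0=32\pi\e^3$.

\begin{lem}\label{lem:dense}
Let $q,G$ be positive integers and $0<\varepsilon\le1/2$. If $\cC$ contains every monotone distribution on $[1+q(2^G-1)]$ with $p_1\ge1-\varepsilon$, then
\[
\RED(\cC^n)\ge qG\Big(1+\frac12\ln\frac{2n\varepsilon}{C_0q^3G}\Big).
\]
\end{lem}

\begin{lem}\label{lem:sparse}
If $M$ is a positive integer and $k\ge2^{nM}$, then $\RED(\cM_k^n)\ge n(\frac13\ln M-\ln2)$.
\end{lem}

\section{The Majorant Censoring code}\label{sec:code}

The code has a parameter $r>0$. The pattern is encoded with the distribution
\[
F_r(\Pi)=\frac1{\Gamma_n}\prod_{B\in\Pi}r\,m_B^{m_B-1},\qquad \Gamma_n=r(n+r)^{n-1},
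\]
which has total mass one by \eqref{eq:cayley}. Dictionary entries are encoded with power laws, which play the part of the Elias code. For $a>0$ and $j\in\Np$, let
\[
J_a(j)=\begin{cases}(2j-1)^{-a}-(2j+1)^{-a}&\text{if }a\le1,\\ j^{-a}-(j+1)^{-a}&\text{if }a>1.\end{cases}
\]
Both sums telescope to one.

\medskip\noindent\textbf{Encoding.}
\begin{itemize}
\item Sort the message and cut its word after each non-empty set. The pieces are prime. While some piece has a smaller slope than its right neighbor, merge the two; the result is again prime. This is the pool-adjacent-violators algorithm, and it ends with the factorization of Lemma \ref{lem:cycle}.
\item Encode the pattern $\Pi$ with $F_r$.
\item For each block $B$, in order of first occurrence, encode $j_B$ with $J_{m_B/r}$.
\item Encode each offset uniformly among its $j_B$ possible values. Send nothing for first occurrences.
\end{itemize}

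\medskip\noindent\textbf{Decoding.}
\begin{itemize}
\item Read the pattern, the dictionary and the offsets, and set $o_{\min B}=0$ in each block.
\item In each block $B$, let $o^*$ be the smallest offset that maximizes $|\{i\in B:o_i\le o\}|-m_Bo/j_B$. Place each $i\in B$ at the position in $[j_B]$ congruent to $o_i-o^*$. This is the prime rotation found in the proof of Lemma \ref{lem:cycle}.
\item Concatenate the words by decreasing slope, and read off $x$.
\end{itemize}

\medskip
By Proposition \ref{prop:bijection}, this defines a probability distribution on $\Np^n$,
\[
Q_{n,r}(x)=F_r(\Pi)\prod_{B\in\Pi}J_{m_B/r}(j_B)\,j_B^{1-m_B}.
\]
The \textsc{mc} code is the mixture $Q_n=\sum_{r\in\Np}Q_{n,r}/(r(r+1))$. The analysis uses a single value of $r$, computed from $\hL(x)$, so the encoder may simply announce that value first.

The transform and its inverse take $O(n\ln n)$ arithmetic operations. The laws $J_a$ have explicit distribution functions. The pattern can be fed to an arithmetic coder one block at a time: when $N$ indices remain, the block of the smallest one has size $m$ with probability $\binom{N-1}{m-1}rm^{m-1}\Gamma_{N-m}/\Gamma_N$, and its other members form a uniform subset. Unlike the code of \cite{BBG}, the \textsc{mc} code is not sequential, since it reads the whole message first.

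\section{Redundancy of the Majorant Censoring code}\label{sec:analysis}

In $Q_{n,r}$, a dictionary entry contributes roughly $j^{-1-a}$ and its offsets contribute $j^{1-m}$. The factor $j^{-1}$ is cancelled by the censored first occurrence, and only $j^{-a}$ is lost against the maximum likelihood.

\begin{prop}\label{prop:pointwise}
For all $n\ge1$, $r>0$ and $x\in\Np^n$,
\[
Q_{n,r}(x)\ge\Big(1+\frac rn\Big)^{-n}\hP(x)^{1+1/r}.
\]
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:J}
J_a(j)\ge\frac{a\,j^{-1-a}}{\min(2^a,1+a)}.
\end{equation}
For $a\le1$ the minimum is $2^a$, and convexity gives $J_a(j)=a2^{-a}\int_{j-1/2}^{j+1/2}t^{-1-a}\,\mathrm dt\ge a2^{-a}j^{-1-a}$. For $a>1$ the minimum is $1+a$, and $(1+1/j)^a\ge1+a/j$ gives $J_a(j)\ge j^{-a}a/(j+a)\ge j^{-1-a}a/(1+a)$.

Consider a block of size $m$ and length $j$, and put $a=m/r$. By \eqref{eq:J}, its contribution to $\Gamma_nQ_{n,r}(x)$ is
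\[
r\,m^{m-1}J_a(j)\,j^{1-m}\ \ge\ \frac{m^mj^{-m-a}}{\min(2^a,1+a)}
\ =\ n^m\Big(\frac m{nj}\Big)^{m(1+1/r)}\frac{(n/m)^a}{\min(2^a,1+a)} .
\]
The last fraction is at least $1$ if $m\le n/2$. At most one block has $m>n/2$, and for that block the fraction is at least $1/(1+a)\ge r/(n+r)$. Multiplying over the blocks and using Proposition \ref{prop:bijection},
\[
Q_{n,r}(x)\ge\frac{n^n}{r(n+r)^{n-1}}\cdot\frac r{n+r}\cdot\hP(x)^{1+1/r}.\qedhere
\]
\end{proof}

Summing over $x$ gives a bound that is uniform in the block length: for every $\sigma>0$,
\[
\sum_{x\in\Np^n}\hP(x)^{1+\sigma}\le\Big(1+\frac1{n\sigma}\Big)^n\le\e^{1/\sigma}.
\]
For $n=1$ this is the familiar inequality $\zeta(1+\sigma)\le1+1/\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:code}]
Let $L=\hL(x)$. Proposition \ref{prop:pointwise} says that
\begin{equation}\label{eq:linear}
-\ln Q_{n,r}(x)\le L+\frac Lr+n\ln\Big(1+\frac rn\Big).
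\end{equation}
Let $r^*\le\sqrt L+L$ be the minimizer in $\Psi(n,L)$, with $r^*=0$ if $L=0$, and take $r=\lfloor r^*\rfloor+1$. The last term of \eqref{eq:linear} is $1$-Lipschitz in $r$, so the right-hand side is at most $L+\Psi(n,L)+1$. Announcing $r$ costs $\ln(r(r+1))\le2\ln(r^*+2)\le2\ln(L+2)+2\ln2$. This proves the first claim.

That bound is concave and non-decreasing in $L$. The second claim follows from Jensen's inequality and $\EXP\hL(X)\le nH$.
\end{proof}

Choosing $r$ in \eqref{eq:linear} to minimize $\Psi(n,L)$ for a given bound $L$ yields $\REG_n(L)\le\Psi(n,L)$. Taking expectations in \eqref{eq:linear} and then optimizing $r$ yields $\RED(\cM(h)^n)\le\Psi(n,nh)$. These are the upper bounds in Theorem \ref{thm:converse} and Theorem \ref{thm:redundancy} ii).

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section \ref{sec:minimax}}

\begin{proof}[Proof of Lemma \ref{lem:cycle}]
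i) Let $(A_1,\dots,A_j)$ have content $B\ne\emptyset$. Put $y_t=\one_{A_1\cup\dots\cup A_t}-\frac tj\one_B$. Then $y_0=y_j=0$, and we extend $(y_t)$ with period $j$. The vectors $y_1,\dots,y_j$ are distinct, because any coordinate $i\in B$ of $y_t$ equals $-t/j$ modulo $1$. In the rotation that starts just after $A_t$, the prefix of length $l$ has slope $\one_B/j+(y_{t+l}-y_t)/l$. So this rotation is prime if and only if $y_t$ is the largest of $y_1,\dots,y_j$.

ii) Consider a word whose last set is non-empty. A non-zero slope $\one_B/j$ determines $j$, so there is a unique prefix $w$ of largest slope, and $w$ is prime. Every prefix $w'$ of the remaining word has a smaller slope than $w$, since otherwise $ww'$ would be at least as steep as $w$. Iterating produces a factorization into primes with decreasing slopes.

Conversely, in any such factorization, a prefix of the word consists of whole factors followed by a prefix of a factor. None of these pieces is steeper than the first factor. The first factor is therefore $w$, and uniqueness follows by induction.
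\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bijection}]
Given $B$ and $j_B$, a choice of offsets is the same as a word with content $B$ and length $j_B$, taken up to rotation. By Lemma \ref{lem:cycle} i), it is the same as a prime word with this content and length. A triple (pattern, dictionary, offsets) is thus a set of prime words whose contents partition $[n]$.

These words have distinct slopes. Each ends with a non-empty set, since deleting a final empty set would increase the slope. Concatenating them by decreasing slope therefore gives a message. By Lemma \ref{lem:cycle} ii), every message is obtained exactly once. The length of the concatenation is $\max_ix_i=\sum_Bj_B$.

Let $I_B$ be the interval occupied by the factor with content $B$, and let $\widehat p$ equal $m_B/(nj_B)$ on $I_B$. This is a monotone distribution on $[\max_ix_i]$. By primality, the first $t$ symbols of $I_B$ occur at most $m_Bt/j_B$ times in total. Hence the empirical law of $(x_i)_{i\in B}$ is stochastically larger than the uniform law on $I_B$. For any monotone $P$ it follows that $\sum_{i\in B}p_{x_i}\le(m_B/j_B)P(I_B)$, and so
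\[
\frac1n\sum_{i=1}^n\frac{p_{x_i}}{\widehat p_{x_i}}\le\sum_BP(I_B)\le1 .
\]
The inequality between arithmetic and geometric means gives $P^n(x)\le\prod_i\widehat p_{x_i}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poisson} and of Theorem \ref{thm:exact} i)]
For $0<u<1$, formula \eqref{eq:weight} gives
\[
n^n\sum_{x\in\Np^n}u^{\max_ix_i}\hP(x)=\sum_\Pi\prod_{B\in\Pi}\Big(m_B^{m_B}\sum_{j\ge1}\frac{u^j}j\Big)
=n!\,[z^n]\,(1-u)^{-(W(z)-1)},
\]
by the exponential formula \eqref{eq:expo}. By Proposition \ref{prop:bijection}, $S(n,k)=\sum_{x\in[k]^n}\hP(x)$. Dividing by $1-u$ and extracting the coefficient of $u^k$ proves \eqref{eq:gf}. The right-hand side of \eqref{eq:gf} equals $\EXP\,W(z)^{C_k}$, which gives the first identity of Theorem \ref{thm:exact} i).

Let $T$ be the tree function, so that $W=1/(1-T)$, and let $g(t)=\prod_{i=2}^k\big(1+\frac t{i(1-t)}\big)$. The right-hand side of \eqref{eq:gf} is $W\prod_{i=2}^k(1+\frac{W-1}i)=g(T)/(1-T)$. Lagrange inversion \eqref{eq:lagrange} now gives $S(n,k)=\frac{n!}{n^n}[t^n]\e^{nt}g(t)$, which is the second identity.

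Finally, put $\tau=\beta/(1+\beta)$. The probability generating function of $V$ is $z\mapsto\e^{n\tau z}g(\tau z)/(\e^{n\tau}g(\tau))$. Therefore
\[
S(n,k)=\omega_n^{-1}\,\tau^{-n}\e^{n(\tau-1)}g(\tau)\,\PROB(V=n).
\]
This is \eqref{eq:tilt}, because $\tau-1-\ln\tau=\theta(\beta)$ and $\ln g(\tau)=\Lambda_k(\beta)$.
\end{proof}

In the next two proofs we use the following standard fact \cite{CT}. If a source in $\cC$ is determined by independent random variables $(\Theta_i)$, and $X$ is a message drawn from it, then
\begin{equation}\label{eq:mi}
\RED(\cC^n)\ge I\big((\Theta_i)_i;X\big)\ge\sum_iI(\Theta_i;X).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
Let $d=qG$. Starting from the symbol $2$, lay out consecutive intervals $I_0,\dots,I_{d-1}$ with $|I_i|=2^{\lfloor i/q\rfloor}$. Their total length is $q(2^G-1)$. Put $f_i=(\varepsilon/d)2^{-i/q}$ and $w_i=|I_i|f_i$, so that $\varepsilon/(2d)\le w_i\le\varepsilon/d$. Let the $\Theta_i$ be independent and uniform on $[f_{i+1},f_i]$. Give probability $\Theta_i$ to each symbol of $I_i$, and the remaining mass to the symbol $1$. This source is monotone, with $p_1\ge1-\varepsilon$.

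The mass $|I_i|\Theta_i$ is uniform on an interval of length $w_i(1-2^{-1/q})\ge w_i/(2q)$. The empirical frequency of $I_i$ estimates it with mean square error at most $w_i/n$. Since the Gaussian law maximizes differential entropy for a given second moment,
\[
I(\Theta_i;X)\ge\ln\frac{w_i}{2q}-\frac12\ln\frac{2\pi\e w_i}n\ge\frac12\ln\frac{n\varepsilon}{16\pi\e q^3G}.
\]
Summing over $i$ in \eqref{eq:mi} gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
For $i\in[n]$, let the $\Theta_i$ be independent and uniform on $E_i=\{(i-1)M+1,\dots,iM\}$. Let $P$ be the average of the uniform laws on $[2^{\Theta_1}],\dots,[2^{\Theta_n}]$. Then $P\in\cM_k$. Put $\mathcal Y=\{\lceil\log_2X_t\rceil:t\in[n]\}$.

The event $\{\Theta_i\in\mathcal Y\}$ has probability at least $1-(1-\frac1{2n})^n>\frac13$. Under the product of the marginal laws of $\Theta_i$ and $X$, it has probability $\eta_i=\EXP|\mathcal Y\cap E_i|/M$. By data processing, $I(\Theta_i;X)\ge\frac13\ln(1/\eta_i)-\ln2$. Since $\sum_i\eta_i\le n/M$, Jensen's inequality and \eqref{eq:mi} finish the proof.
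\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}

Only the lower bound remains. Fix $\varepsilon\in(0,1)$ and put
\[
N=\min\big(n,\lfloor\varepsilon L/\ln(\e n)\rfloor\big),\qquad L'=(1-\varepsilon)L .
\]
Then $N\to\infty$. Let $1\le d\le N$. Choose a set $A\subset[n]$ of size $N$, a partition of $A$ into $d$ blocks, and lengths for these blocks with $\sum_Bm_B\ln j_B\le L'$. If $N<n$, add the block $[n]\setminus A$ with length $1$. A pair (pattern, dictionary) arises in this way at most $d+1$ times. Every message with such a pattern and dictionary satisfies
\[
\hL(x)=(n-N)\ln\frac n{n-N}+\sum_{B\subset A}m_B\ln\frac{nj_B}{m_B}\le N+N\ln n+L'\le L .
\]

Fix the partition of $A$. The substitution $j_B=\lfloor\e^{t_B}\rfloor$ sends the simplex $\{t\in\mathbb R_+^d:\sum_Bm_Bt_B\le L'\}$ to admissible lengths, and the preimage of $(j_B)$ has volume at most $\prod_B1/j_B$. The sum of $\prod_B1/j_B$ over admissible lengths is therefore at least the volume of the simplex, which is $L'^d/(d!\prod_Bm_B)$. By \eqref{eq:weight} and \eqref{eq:cayley},
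\[
\exp\REG_n(L)\ge\frac1{d+1}\binom nN\frac{(n-N)^{n-N}}{n^n}\binom{N-1}{d-1}N^{N-d}\,\frac{L'^d}{d!}
\ge\frac{\omega_N}{2N}\binom Nd\frac{(L'/N)^d}{d!}.
\]
In the last step we used $\binom nNN^N(n-N)^{n-N}/n^n=\omega_N\omega_{n-N}/\omega_n\ge\omega_N$. Stirling's formula now gives, uniformly in $d$,
\[
\REG_n(L)\ge\phi(d)-O(\ln N),\qquad\text{where }\ \phi(d)=Nh_2\Big(\frac dN\Big)+d\ln\frac{\e L'}{Nd}.
\]

Let $r$ be the minimizer in $\Psi(N,L')$, and put $\mu=L'/r=Nr/(N+r)$. Then $Nh_2(\mu/N)=N\ln(1+r/N)+\mu\ln(N/r)$ and $L'/(N\mu)=r/N$, so $\phi(\mu)=\Psi(N,L')$. Also $\mu\ge\frac12\min(N,\sqrt{L'})\to\infty$. The function $\phi$ is concave on $[0,N]$ with $\phi(0)=0$. Hence $d=\lfloor\mu\rfloor$ satisfies
\[
\phi(d)\ge(1-1/\mu)\Psi(N,L')\ge(1-o(1))(1-\varepsilon)\Psi(N,L).
\]
When $N<n$, the assumption $L/\ln^2n\to\infty$ gives $N/\sqrt L\to\infty$, and then $\Psi(N,L)\sim2\sqrt L\ge\Psi(n,L)$ by \eqref{eq:psi}. So in all cases $\Psi(N,L)\ge(1-o(1))\Psi(n,L)$. Finally, $\ln N\le\ln L=o(\Psi(n,L))$. Since $\varepsilon$ is arbitrary, the theorem follows.\hfill$\square$

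\subsection{Proofs of Theorem \ref{thm:exact} ii) and Corollary \ref{cor:regimes}}

\begin{proof}[Proof of Theorem \ref{thm:exact} ii)]
Apply \eqref{eq:tilt} with the solution $\beta$ of \eqref{eq:saddle}, and write $b=1+\beta$. A geometric variable on $\Np$ with mean $b$ has second moment $2b^2-b$ and third moment at most $6b^3$. Since $\sum u_i=n/b^2$,
\[
\EXP V=n\Big(1-\frac1b\Big)+b\sum u_i=n,\qquad
\operatorname{var}V=n\Big(1-\frac1b\Big)+(2b^2-b)\sum u_i-b^2\sum u_i^2=nv .
\]
As $u_i\le1-1/b$, we have $1\le v\le3$. Since $\omega_n\sim(2\pi n)^{-1/2}$, it remains to prove that $\PROB(V=n)\sim(2\pi nv)^{-1/2}$.

First, $\sum u_i\to\infty$. Otherwise $\beta\to\infty$ along a subsequence on which $\sum u_i$ is bounded, by \eqref{eq:saddle}. Each $u_i$ then tends to $1$, which is impossible because $k\to\infty$. Hence $b=o(\sqrt n)$. Write $Y$ as a sum of $n$ independent Poisson variables with means at most $1$. The third absolute central moments of the summands of $V$ add up to $O(n+b^3\sum u_i)=O(nb)=o(n^{3/2})$. By Lyapunov's theorem, $(V-n)/\sqrt{nv}$ converges in law to a standard Gaussian variable.

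Next, for all real $t$,
\begin{equation}\label{eq:char}
|\EXP\e^{\mathrm itV}|\le\exp\big(-n(1-\cos t)/12\big).
\end{equation}
If $\beta\ge1$, the Poisson summand alone gives this bound. If $\beta<1$, then $\PROB(Z_i=0)\PROB(Z_i=1)=(1-u_i)u_i/b\ge u_i/3$. Hence $|\EXP\e^{\mathrm itZ_i}|^2\le1-\frac23u_i(1-\cos t)$, and \eqref{eq:char} follows from $\sum u_i\ge n/4$.

By Fourier inversion,
\[
\sqrt{nv}\,\PROB(V=n)=\frac1{2\pi}\int_{|t|\le\pi\sqrt{nv}}\EXP\e^{\mathrm it(V-n)/\sqrt{nv}}\,\mathrm dt .
\]
The integrand converges to $\e^{-t^2/2}$, and by \eqref{eq:char} its modulus is at most $\exp(-t^2/(18\pi^2))$. Dominated convergence concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regimes}]
The left-hand side of \eqref{eq:saddle} increases with $\beta$, and
\[
\ln\frac{k+1+\beta}{2+\beta}\le\sum_{i=2}^k\frac1{i+\beta}\le\ln\frac{k+\beta}{1+\beta}.
\]
Evaluating it at $(1\pm\varepsilon)$ times the following values shows that, in the five regimes respectively,
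\[
\beta\sim\sqrt{n/k},\qquad\beta\sim bn^{1/3},\qquad\beta\sim(n/\lambda)^{1/3},\qquad\beta\to b,\qquad\beta\sim n/\ln k ,
\]
with $b$ as in the statement. By Theorem \ref{thm:exact}, $\REG(\cM_k^n)=n\theta(\beta)+\Lambda_k(\beta)+O(1)$. We evaluate the two terms, using \eqref{eq:lambda} in ii)--v).
\begin{enumerate}[i)]
\item Here $\beta/k\to\infty$, so $n\theta(\beta)\sim k/2$ and $\Lambda_k(\beta)=(k-1)\ln\beta-\ln k!+o(k)$.
\item $n\theta(\beta)\sim n^{1/3}/(2b^2)$ and $\Lambda_k(\beta)\sim n^{1/3}\big(\kappa\ln(1+b/\kappa)+b^{-2}\big)$.
\item Here $\beta\to\infty$ and $\ln(k/\beta)\sim\lambda$, so $n\theta(\beta)\sim\frac12n^{1/3}\lambda^{2/3}$ and $\Lambda_k(\beta)\sim\beta\lambda\sim n^{1/3}\lambda^{2/3}$.
\item $n\theta(\beta)\sim n\theta(b)$ and $\Lambda_k(\beta)\sim\kappa bn$.
\item $n\theta(\beta)=n\ln\frac{\ln k}n-n+o(n)$ and $\Lambda_k(\beta)\sim n$.\qedhere
\end{enumerate}
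\end{proof}

\subsection{Proof of Theorem \ref{thm:redundancy}}

Only the lower bounds remain. Below, $n$ is large and $c$ is a positive universal constant that may change from line to line.

i) Define
\[
\rho(n,k)=\begin{cases}k\ln(\e n/k^3)&\text{if }2\le k\le n^{1/3},\\
n^{1/3}\ln^{2/3}(\e k/n^{1/3})&\text{if }n^{1/3}<k\le\e^n,\\
n\ln\big((\e\ln k)/n\big)&\text{if }k>\e^n.\end{cases}
\]
Any sequence $(n,k)$ with $n\to\infty$ has a subsequence that lies in one of the regimes of Corollary \ref{cor:regimes} or has $k$ bounded. In the latter case $\REG(\cM_k^n)\le k\ln(n+1)$. Hence $c\,\REG(\cM_k^n)\le\rho(n,k)$ uniformly in $k$, and it suffices to show that $\RED(\cM_k^n)\ge c\rho(n,k)$.

If $k\le n^{1/3}$, apply Lemma \ref{lem:dense} with $\varepsilon=1/2$, $G=1$ and $q=\min(k-1,\lfloor(n/C_0)^{1/3}\rfloor)\ge ck$. This gives
\[
\RED(\cM_k^n)\ge q\Big(1+\frac12\max\Big(0,\ln\frac n{C_0k^3}\Big)\Big)\ge c\rho(n,k).
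\]

If $n^{1/3}<k\le\e^n$, let $\ell=\ln(\e k/n^{1/3})\le n+1$. Take $\varepsilon=1/2$, $G=\lceil\ell/(4C_0)\rceil$ and $q=\lfloor(n/(C_0G))^{1/3}\rfloor\ge1$. The support fits in $[k]$, since $q2^G\le2(n/C_0)^{1/3}\e^\ell=2\e C_0^{-1/3}k\le k$. Lemma \ref{lem:dense} gives $\RED(\cM_k^n)\ge qG\ge cn^{1/3}\ell^{2/3}$.

If $k>\e^n$, the previous case gives $\RED(\cM_k^n)\ge cn$. Lemma \ref{lem:sparse} with $M=\lfloor(\log_2k)/n\rfloor$ gives $\RED(\cM_k^n)\ge n(\frac13\ln\frac{\ln k}n-1)$. The larger of these two bounds is at least $c\rho(n,k)$.

ii) Let $L=nh$, so that $\sqrt L\ge\ln(\e n)$. Suppose first that $h\le n$. Take $q=1$, $G=\lfloor\sqrt L/C_0\rfloor\ge1$ and $\varepsilon=C_0G/(2n)$. Then $1\le n\varepsilon\le\sqrt L/2\le n/2$. A distribution on $[2^G]$ with $p_1\ge1-\varepsilon$ satisfies
\[
nH(P)\le nh_2(\varepsilon)+n\varepsilon G\le n\varepsilon\big(\ln(\e n)+G\big)\le L .
\]
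Lemma \ref{lem:dense} therefore applies to $\cM(h)$, and gives $\RED(\cM(h)^n)\ge G\ge c\Psi(n,L)$.

If $h>n$, then $\cM(h)$ contains $\cM_k$ with $k=\lfloor\e^h\rfloor$. By the proof of i), $\RED(\cM(h)^n)\ge cn\ln(\e h/n)$. On the other hand, the choice $r=h$ gives $\Psi(n,nh)\le n+n\ln(1+h/n)$.\hfill$\square$

\subsection{Proofs of Corollaries \ref{cor:modes} and \ref{cor:tails}}

\begin{proof}[Proof of Corollary \ref{cor:modes}]
The class $\cM_{k,s}$ is a union of at most $(k+1)^{2s}$ subclasses, one for each choice of interval lengths $k_1,\dots,k_{2s}$. Within a subclass, the masses of the intervals and the conditional laws on them vary freely. Its Shtarkov sum is therefore
\[
\sum_{n_1+\dots+n_{2s}=n}\frac{\omega_{n_1}\cdots\omega_{n_{2s}}}{\omega_n}\prod_{l=1}^{2s}S(n_l,k_l),
\]
where $S(m,0)$ is $1$ for $m=0$ and $0$ otherwise. The fraction is a multinomial probability and lies in $[\omega_n^{2s},1]$. Hence
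\[
\REG(\cM_{k,s}^n)=\max_{(n_l),(k_l)}\sum_l\ln S(n_l,k_l)+O(\ln(nk)),
\]
and the error term is $o(n^{1/3}\lambda^{2/3})$ in regime iii).

For the lower bound, split $n$ and $k$ evenly and apply Corollary \ref{cor:regimes}. For the upper bound, \eqref{eq:chernoff} shows that the maximum is at most $n\theta(\beta)+2s\Lambda_k(\beta)+O(\ln n)$. Take $\beta=(n/(2s\lambda))^{1/3}$ and use \eqref{eq:lambda}.

Both classes increase with $k$, and $\cM_k\subset\cM_{k,s}$. If $\ln k=o(n)$, replacing $k$ by $\max(k,n)$ puts us in regime iii), where the regret is $o(n)$. Otherwise $\ln k\ge\kappa n$ along a subsequence, for some $\kappa>0$. Along it the redundancy of $\cM_k$ is $\Omega(n)$, by Corollary \ref{cor:regimes} iv) and Theorem \ref{thm:redundancy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tails}]
i) Fix a threshold $K$. Encode the censored message $(\min(x_i,K+1))_{i\le n}$ with the Laplace mixture, whose redundancy is at most $K\ln(n+1)$. Encode the excesses $x_i-K$ of the symbols above $K$ with the \textsc{mc} code. Given the censored message, the excesses are drawn independently from a monotone law. The entropy of this law, multiplied by the expected number of excesses, is at most $n\eta_K$, where $\eta_K=\sum_{j>K}p_j\ln(1/p_j)$. By Theorem \ref{thm:code} and Jensen's inequality, the excesses contribute at most
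\begin{equation}\label{eq:excess}
2\sqrt{n\eta_K}+2\ln(n\eta_K+2)+3
\end{equation}
to the redundancy. Let $\widetilde Q_n$ be the mixture of these codes with weights $1/(K(K+1))$. Then $\limsup_nD(P^n,\widetilde Q_n)/\sqrt n\le2\sqrt{\eta_K}$ for every $K$, and $\eta_K\to0$.

ii) For the lower bound, apply Lemma \ref{lem:dense} with $G=1$, $q=\lfloor(n/C_0)^{1/(3+\gamma)}\rfloor$ and $\varepsilon=q^{-\gamma}/2$.

For the upper bound, note that $\eta_K\le\sum_{j>K}(2p_j\ln j+j^{-2})=O(K^{-\gamma}\ln K+K^{-1})$ uniformly over $\mathcal T_\gamma$. Choose a power of two $K$, polynomial in $n$, such that $n\eta_K\le1$. First encode which of the ranges $\{1\}$, $(2^l,2^{l+1}]$ for $0\le l<\log_2K$, and $(K,\infty)$ contains each symbol. The Laplace mixture does this with redundancy $O(\ln^2n)$. The last range then contributes $O(1)$, by \eqref{eq:excess}.

On $(2^l,2^{l+1}]$, use the code that attains the minimax regret of $\cM_{2^l}$. Put $\Delta=n^{1/(3+\gamma)}$ and $y=2^l/\Delta$. The expected number of symbols in this range is at most $n2^{-l\gamma}=\Delta^3y^{-\gamma}$. By \eqref{eq:chernoff}, the range contributes at most $\Delta^3y^{-\gamma}/(2\beta^2)+\Lambda_{2^l}(\beta)+O(\ln n)$, for any $\beta>0$. Take $\beta=\Delta y^{-\gamma/4}$ if $y\ge1$, and $\beta=\Delta y^{-\gamma}$ if $y<1$. By \eqref{eq:lambda}, the first two terms are then at most
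\[
\Delta\Big(y^{-\gamma/2}+y^{-\gamma/4}\big(1+\ln(1+y^{1+\gamma/4})\big)\Big)
\qquad\text{and}\qquad
\Delta\Big(y^{\gamma}+y\big(1+\ln(1+y^{-1-\gamma})\big)\Big)
\]
respectively. Since $y$ runs through a geometric sequence, the total over $l$ is $O(\Delta+\ln^2n)$.
\end{proof}

\appendices
\section{Trees, partitions and Poisson weights}

The following identities can be found in \cite{FS}. For any sequence $(c_m)_{m\ge1}$, the \emph{exponential formula} states that
\begin{equation}\label{eq:expo}
\sum_{\Pi}\prod_{B\in\Pi}c_{|B|}=n!\,[z^n]\exp\Big(\sum_{m\ge1}c_m\frac{z^m}{m!}\Big),
\end{equation}
where $\Pi$ ranges over the partitions of $[n]$. \emph{Cayley's formula} counts the rooted forests on $[N]$ with $d$ trees:
\begin{equation}\label{eq:cayley}
\sum_{\Pi:\,|\Pi|=d}\ \prod_{B\in\Pi}|B|^{|B|-1}=\binom{N-1}{d-1}N^{N-d},
\qquad\text{so that}\qquad
\sum_{\Pi}\prod_{B\in\Pi}r|B|^{|B|-1}=r(N+r)^{N-1}.
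\end{equation}
The \emph{tree function} is the power series solution of $T(z)=z\e^{T(z)}$. For any power series $g$, \emph{Lagrange inversion} gives
\begin{equation}\label{eq:lagrange}
[z^n]\frac{g(T(z))}{1-T(z)}=[t^n]\,\e^{nt}g(t).
\end{equation}
The case $g=1$ shows that $W=1/(1-T)$. The number of cycles of a uniform permutation of $[k]$ satisfies $\EXP\,w^{C_k}=w(w+1)\cdots(w+k-1)/k!$.

The weights $\omega_m=m^m\e^{-m}/m!$ are decreasing, since $\omega_0=1$, $\omega_1=1/\e$ and $\omega_{m+1}/\omega_m=(1+1/m)^m/\e$ for $m\ge1$. By Stirling's formula, $\omega_m\ge1/(\e\sqrt m)$ for $m\ge1$, and $\omega_m\sim(2\pi m)^{-1/2}$.

\end{document}
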